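\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{expl}[theorem]{Example}

\newcommand{\aff}{\operatorname{aff}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}

\title[Sharp Tverberg and selection theorems]{Sharp Tverberg and selection theorems for non-archimedean convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
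We obtain optimal forms of several theorems of Chernikov and Mennen on convex sets over valued fields. Any $(r-1)(d+1)+1$ points in dimension $d$ have at least $(r!)^d$ Tverberg partitions into $r$ parts, and this number is attained over every non-trivially valued field. It exceeds the conjectured analog of Sierksma's bound by a factor of $r^d$. We also determine the best constant in the first selection lemma, the best exponent in the second selection lemma and the best bound in the fractional Helly theorem, and we prove a colorful Tverberg theorem which is optimal when $r$ or $r+1$ is prime.
\end{abstract}

\maketitle

\section{Introduction}

Over a valued field $K$, a convex combination is an affine combination with coefficients in the valuation ring. This notion goes back to Monna \cite{Mon46}, and its combinatorics was developed by Chernikov and Mennen \cite{CM23}. They showed that convex subsets of $K^d$ satisfy a fractional Helly theorem, a strong form of Tverberg's theorem, and an analog of B\'ar\'any's first selection lemma \cite{Bar82} in which the common point belongs to the given set \cite[Theorems 4.14--4.16]{CM23}. These results provide one Tverberg partition and constants that are not optimized. Chernikov and Mennen asked for the best fractional Helly bound, and conjectured analogs of Sierksma's bound on the number of Tverberg partitions, of the colorful Tverberg theorem, and of the second selection lemma \cite[Problem 5.2 and Conjectures 5.3, 5.5, 5.6]{CM23}. In this paper we solve the problem and prove the three conjectures.

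Over $\mathbb{R}$, Sierksma's conjecture says that $(r-1)(d+1)+1$ points have at least $((r-1)!)^d$ Tverberg partitions into $r$ parts. It is open, and for large $r$ and $d$ the best lower bounds are roughly the square root of this number \cite{VZ93,Hel07,BB26}. Over valued fields the minimum turns out to be larger than Sierksma's number, and we compute it for all $r$ and $d$. For the colorful problem, the closest earlier results we know are due to Pat\'ak \cite{Pat17}, whose theorem on matroids covers the trivial valuation, and to Cho, Holmsen, Jung and Liu \cite{CHJL26}, whose theorem on convexity spaces of bounded VC-dimension applies to $K^d$ with $d+2$ color classes of size $(d+1)(r-1)+1$. We need only $d+1$ classes, of size $(1+o(1))r$ independently of $d$.

The paper is arranged as follows. Section \ref{sec: prelim} contains a separation lemma and its consequences for perturbations of finite sets. In Section \ref{sec: count} we prove our main result: there are always at least $(r!)^d$ Tverberg partitions, and this is sharp for every non-trivial valuation (Theorem \ref{thm: count} and Example \ref{ex: count}). The proof counts the points of a grid at which a certain determinant has least valuation. In Section \ref{sec: selection} we show that the best constant in \cite[Theorem 4.16]{CM23} is exactly $\frac{2}{d+2}$ (Theorem \ref{thm: first}), and that the second selection lemma holds with the optimal exponent $2$ in every dimension (Theorem \ref{thm: second} and Example \ref{ex: second}). In Section \ref{sec: nerves} we prove that nerves of convex sets in $K^d$ are $d$-collapsible (Theorem \ref{thm: collapse}). Combined with known theorems about simplicial complexes, this gives the optimal fractional Helly bound (Corollary \ref{cor: helly}) and the colorful Tverberg theorem (Theorem \ref{thm: colorful}). In the latter we reach the optimal class size $r$ when $r$ or $r+1$ is prime, but not for general $r$. This and some other questions are discussed in Section \ref{sec: final}.

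\section{Preliminaries on separation over valued fields}\label{sec: prelim}

\noindent\textbf{Notation.} We let $[n]=\{1,\ldots,n\}$ and fix $d\geq 1$. The field $K$ carries a valuation $\nu:K\to\Gamma\cup\{\infty\}$, of any rank and possibly trivial, with valuation ring $\cO$, maximal ideal $\fm$ and residue field $k$. A bar denotes reduction modulo $\fm$. The valuation of a vector is the least valuation of its coordinates. For $x\in K^d$ we put $\hat x=(x,1)\in K^{d+1}$. The \emph{convex hull} $\conv(A)$ of $A\subseteq K^d$ consists of the points $x$ such that $\hat x$ is an $\cO$-linear combination of the vectors $\hat a$, $a\in A$, and $A$ is \emph{convex} if $\conv(A)=A$. Sequences of points may have repetitions, and we write $x_I=\{x_i:i\in I\}$. References to \cite{CM23} use the numbering of its arXiv version.

\medskip

The next fact is seen by dividing a linear relation by a coefficient of least valuation.

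\begin{fact}[see {\cite[Lemma 4.2]{CM23}}]\label{fac: basis}
Among finitely many linearly dependent vectors in a $K$-vector space, one is an $\cO$-linear combination of the others. Hence every finitely generated $\cO$-submodule of a $K$-vector space is generated by linearly independent vectors.
\end{fact}

It yields the following analog of Farkas' lemma.

\begin{lemma}\label{lem: sep}
Let $A_1,\ldots,A_s\subseteq K^d$ be finite. Then $\bigcap_j\conv(A_j)=\emptyset$ if and only if there are affine functions $\psi_1,\ldots,\psi_s:K^d\to K$ with $\sum_j\psi_j=1$ and $\psi_j(A_j)\subseteq\fm$ for all $j$.
\end{lemma}
\begin{proof}
Such a function $\psi_j$ maps $\conv(A_j)$ into $\fm$, so a common point of the hulls would give $1\in\fm$.

Conversely, assume that the hulls have no common point. Let $U$ be the quotient of $(K^{d+1})^s$ by the subspace of all $(v,\ldots,v)$ with $v_{d+1}=0$. The vectors $(\hat x,\ldots,\hat x)$, $x\in K^d$, form a single class $b\in U$. Let $M\subseteq U$ be the $\cO$-module generated by the classes of the vectors having $\hat a$ in position $j$ and $0$ elsewhere, for $j\in[s]$ and $a\in A_j$. Our assumption says that $b\notin M$.

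Extend linearly independent generators of $M$ to a basis of $U$. As $b\notin M$, some coordinate functional $\lambda$ either maps $M$ into $\cO$ and has $\lambda(b)\notin\cO$, or vanishes on $M$ and has $\lambda(b)\neq0$. In both cases $\lambda/\lambda(b)$ maps $M$ into $\fm$ and $b$ to $1$. Write its pullback to $(K^{d+1})^s$ as $(v_j)_j\mapsto\sum_j\lambda_j(v_j)$, and take $\psi_j(x):=\lambda_j(\hat x)$.
\end{proof}

\begin{lemma}\label{lem: perturb}
For any $x_1,\ldots,x_n\in K^d$ there is $\gamma\in\Gamma$ with the following property. If $L$ is a valued field extension of $K$ (possibly $K$ itself) and $y_i\in L^d$ satisfy $\nu(y_i-x_i)>\gamma$, then for all $s$ and all $I_1,\ldots,I_s\subseteq[n]$,
\begin{equation}\label{eq: transfer}
\bigcap_j\conv_L(y_{I_j})\neq\emptyset\ \Longrightarrow\ \bigcap_j\conv_K(x_{I_j})\neq\emptyset .
\end{equation}
Moreover, we can choose such $L$ and $y_i$ so that the residue field of $L$ is infinite and the $nd$ coordinates of the $y_i$ are algebraically independent over $K$.
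\end{lemma}
\begin{proof}
There are finitely many collections $\{I_1,\ldots,I_s\}$. For each one with $\bigcap_j\conv_K(x_{I_j})=\emptyset$, fix functions $\psi_j$ as in Lemma \ref{lem: sep}. Choose $\gamma$ with $\gamma+\nu(c)\geq0$ for all coefficients $c$ of all these functions. Then $\nu(\psi_j(y_i)-\psi_j(x_i))>0$, so the same functions show that $\bigcap_j\conv_L(y_{I_j})=\emptyset$.

For the last assertion, recall that $\nu$ extends to $K(\varepsilon)$, with $\varepsilon$ transcendental, by $\nu(\sum_e c_e\varepsilon^e)=\min_{c_e\neq0}(e,\nu(c_e))$ in the lexicographically ordered group $\mathbb{Z}\times\Gamma$. Here $\nu(\varepsilon)>\Gamma$. Adjoin $nd$ such elements successively, and add one to each coordinate of each $x_i$. Finally, extend the valuation to an algebraic closure $L$. Its residue field is algebraically closed, hence infinite.
\end{proof}

\section{Counting Tverberg partitions}\label{sec: count}

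In this section $r\geq2$ and $N:=(r-1)(d+1)+1$.

\begin{defn}
A \emph{Tverberg partition} of $x_1,\ldots,x_N\in K^d$ is an unordered partition $\{I_1,\ldots,I_r\}$ of $[N]$ into $r$ non-empty parts with $\bigcap_j\conv(x_{I_j})\neq\emptyset$.
\end{defn}

The partitions constructed in \cite[Theorem 4.15]{CM23} have nested hulls, and there can be fewer than $((r-1)!)^d$ of this kind \cite[Remark 5.4]{CM23}. We will find the others among the non-zeros of a polynomial over the residue field, and count them by a standard case of the footprint bound.

\begin{fact}[see \cite{GH00}]\label{fac: footprint}
Let $T$ be an $r$-element subset of a field, and let $Q$ be a non-zero polynomial over this field, of degree less than $r$ in each of the variables $z_1,\ldots,z_n$. If $z_1^{e_1}\cdots z_n^{e_n}$ is its lexicographically largest monomial, then $Q$ is non-zero at $\prod_i(r-e_i)$ or more points of $T^n$.
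\end{fact}

Indeed, by induction the coefficient of $z_1^{e_1}$ is non-zero at $\prod_{i\geq2}(r-e_i)$ or more points of $T^{n-1}$, and each of them excludes at most $e_1$ values of $z_1$.

Given $x_1,\ldots,x_N\in K^d$ and variables $z=(z_1,\ldots,z_N)$, let $H(z)$ be the $N\times N$ matrix whose $i$th column is
\[
\left(\hat x_i,\ z_i\hat x_i,\ \ldots,\ z_i^{r-2}\hat x_i,\ z_i^{r-1}\right).
\]
Let $P(z):=\det H(z)$, and let $P_i(z)$ be the cofactor of the last entry of the $i$th column. This matrix is a variant of the tensor construction in Sarkaria's proof of Tverberg's theorem \cite{Sar92}.

\begin{lemma}\label{lem: det}
\begin{enumerate}
\item In every monomial of $P$, each of the exponents $0,\ldots,r-2$ occurs on exactly $d+1$ variables, and the exponent $r-1$ occurs on exactly one.
\item If any $d+1$ of the points $x_i$ are affinely independent, then $P\neq0$.
\item Every coefficient of $P_i$ is a coefficient of $P$.
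\end{enumerate}
\end{lemma}
\begin{proof}
(1) A term of the determinant matches the columns with the rows, and the exponent of $z_i$ depends only on the row matched with column $i$. There are $d+1$ rows giving each exponent $e\leq r-2$, and one row giving $r-1$.

(2) Take the monomial in which $z_i$ has exponent $\lfloor (i-1)/(d+1)\rfloor$. Its coefficient is the product of the determinants of the $r-1$ consecutive blocks of $d+1$ vectors among $\hat x_1,\ldots,\hat x_{N-1}$.

(3) Expand $P$ along column $i$. The cofactors do not involve $z_i$, and only the last entry has degree $r-1$ in $z_i$. So $P_i$ is the coefficient of $z_i^{r-1}$ in $P$.
\end{proof}

\begin{theorem}\label{thm: count}
Let $K$ be a valued field, $d\geq1$ and $r\geq2$. Then every sequence of $(r-1)(d+1)+1$ points in $K^d$ has at least $(r!)^d$ Tverberg partitions into $r$ parts.
\end{theorem}
\begin{proof}
By Lemma \ref{lem: perturb} we may assume that $k$ is infinite and that any $d+1$ of the points are affinely independent. Fix $T=\{t_1,\ldots,t_r\}\subseteq\cO$ with $\bar t_1,\ldots,\bar t_r$ distinct. By Lemma \ref{lem: det}(2) we have $P\neq0$. Let $c$ be a coefficient of $P$ of least valuation. Then $Q:=P/c$ has coefficients in $\cO$ and $\bar Q\neq0$. Every monomial of $\bar Q$ is a monomial of $P$, so by Lemma \ref{lem: det}(1) and Fact \ref{fac: footprint} there are at least
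\[
\big(r(r-1)\cdots2\big)^{d+1}\cdot1=(r!)^{d+1}
\]
points $\tau\in T^N$ with $\bar Q(\bar\tau)\neq0$, that is, with $\nu(P(\tau))=\nu(c)$.

We claim that for each such $\tau$ the sets $I_j:=\{i:\tau_i=t_j\}$ form a Tverberg partition. By Lemma \ref{lem: det}(3) we have $\nu(P_i(\tau))\geq\nu(c)$, so $a_i:=P_i(\tau)/P(\tau)$ belongs to $\cO$. By Cramer's rule $H(\tau)a=(0,\ldots,0,1)$, which reads
\begin{equation}\label{eq: moments}
\sum_i a_i\tau_i^e\hat x_i=0\quad(0\leq e\leq r-2),\qquad\sum_ia_i\tau_i^{r-1}=1 .
\end{equation}
By the last equation, $\sum_ia_i\tau_i^{r-1}\hat x_i=\hat w$ for some $w\in K^d$. For $j\in[r]$, the polynomial $g_j(t):=\prod_{l\neq j}(t-t_l)$ is monic of degree $r-1$. Hence \eqref{eq: moments} gives
\[
\hat w=\sum_ia_ig_j(\tau_i)\hat x_i=\sum_{i\in I_j}a_ig_j(t_j)\hat x_i .
\]
The coefficients on the right lie in $\cO$. Thus $I_j\neq\emptyset$ and $w\in\conv(x_{I_j})$ for every $j$, which proves the claim.

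An unordered partition arises from at most $r!$ points $\tau$, so we obtain at least $(r!)^d$ Tverberg partitions.
\end{proof}

\begin{expl}\label{ex: count}
The bound is attained whenever $\nu$ is non-trivial. Fix $0\neq\pi\in\fm$, let $e_1,\ldots,e_d$ be the standard basis, and consider the $N$ distinct points in
\[
X_0=\{\pi^j(1,\ldots,1):j\in[r]\},\qquad X_l=\{(1+\pi^j)e_l:j\in[r-1]\}\quad(l\in[d]).
\]
Take a Tverberg partition with common point $w$. For each $l\in[d]$ some part misses $X_l$, and so $w_l\in\fm$. Now write $w$ as a convex combination of the points of any one part. Reducing the $l$th coordinate modulo $\fm$ shows that the coefficients of the points of $X_l$ sum to an element of $\fm$. Hence the coefficients of the points of $X_0$ sum to a unit. So every part meets $X_0$, necessarily in exactly one point, and this point has a unit coefficient.

If the part containing $\pi^j(1,\ldots,1)$ misses $X_l$, it follows that $\nu(w_l)=j\nu(\pi)$. Therefore at most one part misses $X_l$, and the $r-1$ points of $X_l$ lie in different parts. Labelling the parts by their points in $X_0$, we have at most $r!$ ways to place each $X_l$. So there are at most $(r!)^d$ Tverberg partitions.
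\end{expl}

\section{Points in many simplices}\label{sec: selection}

We begin with the first selection lemma. Here the lower bound comes from a small refinement of \cite[Proposition 2.8]{CM23}, and most of the work goes into showing that it cannot be improved.

\begin{lemma}\label{lem: two}
Among any $d+2$ points of $K^d$, at least two lie in the convex hull of the other $d+1$.
\end{lemma}
\begin{proof}
Take a non-trivial relation $\sum_ia_i\hat x_i=0$. As $\sum_ia_i=0$, the least valuation of the $a_i$ is attained at least twice. For each index $i$ attaining it, dividing by $a_i$ expresses $\hat x_i$ as an $\cO$-linear combination of the other vectors.
\end{proof}

For the upper bound we need a set in which there are usually only two such points, and in which all points play this role equally often. We first construct a combinatorial model.

For a finite binary word $u$, let $\rho(u)$ be the integer with binary expansion $1u$. Thus $\rho$ is injective, and longer words have larger values. For distinct words $x,y$ of equal length, let $x\wedge y$ be their longest common prefix and put $\rho(x,y):=\rho(x\wedge y)$. Put $\rho(x,x):=\infty$. A \emph{closest pair} of a tuple of words of equal length is a pair of positions at which $\rho$ is maximal.

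A tuple of distinct words has only one closest pair. Indeed, two closest pairs would have the same longest common prefix $u$. Then three of the words would extend $u$, and two of them would have a longer common prefix.

Given a probability measure $\mu$ on $\{0,1\}^h$ and $\omega\in\{0,1\}^h$, let $f_\mu(\omega)$ be the probability that the first position belongs to a closest pair of $(\omega,\omega_1,\ldots,\omega_{d+1})$, where the $\omega_i$ are independent with distribution $\mu$.

\begin{lemma}\label{lem: equilibrium}
For every $\varepsilon>0$ there are $h$ and $\mu$ such that $f_\mu(\omega)\leq\frac{2}{d+2}+\varepsilon$ for all $\omega$ in the support of $\mu$.
\end{lemma}
\begin{proof}
Fix $h\geq1$. We choose $\mu$ by Nash's fixed point argument \cite{Nas51}. Put
\[
F_\mu:=\sum_\omega\mu(\omega)f_\mu(\omega),\qquad g_\mu(\omega):=\max\{0,F_\mu-f_\mu(\omega)\},\qquad G_\mu:=\sum_\omega g_\mu(\omega).
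\]
By Brouwer's theorem the continuous map $\mu\mapsto(\mu+g_\mu)/(1+G_\mu)$ has a fixed point $\mu$, and then $g_\mu=G_\mu\mu$. If $G_\mu>0$, then $f_\mu<F_\mu$ on the whole support of $\mu$, contrary to the definition of $F_\mu$. So $g_\mu=0$. Hence $f_\mu\geq F_\mu$ everywhere, with equality on the support of $\mu$.

Next we show that $\mu$ has small atoms. Let $\omega$ have the largest mass $\delta$. For $0\leq j<h$, let $\Omega_j$ be the set of words $\eta\neq\omega$ such that $\omega\wedge\eta$ has length $j$. These sets are non-empty and disjoint, so we can fix $j$ with $\mu(\Omega_j)\leq1/h$ and pick $\omega'\in\Omega_j$. For every $\eta\notin\Omega_j$ we have $\rho(\omega,\eta)\geq\rho(\omega',\eta)$. So if no $\omega_i$ lies in $\Omega_j$, the event defining $f_\mu(\omega')$ implies the event defining $f_\mu(\omega)$. If all $\omega_i$ equal $\omega$, then the latter event holds and the former fails, since $\rho(\omega_1,\omega_2)=\infty$. Therefore
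\[
0\geq f_\mu(\omega)-f_\mu(\omega')\geq\delta^{d+1}-\frac{d+1}{h},
\]
and $\delta\to0$ as $h\to\infty$.

Finally, $d+2$ independent samples from $\mu$ are distinct except with probability at most $\binom{d+2}{2}\delta$, and distinct samples have a unique closest pair. By symmetry $F_\mu\leq\frac{2}{d+2}+\binom{d+2}{2}\delta$. It remains to take $h$ large.
\end{proof}

\begin{theorem}\label{thm: first}
Let $K$ be a valued field and $d\geq1$.
\begin{enumerate}
\item Every set $X\subseteq K^d$ of $n\geq d+1$ points has an element lying in the convex hulls of at least $\frac{2}{d+2}\binom{n}{d+1}$ of its $(d+1)$-element subsets.
\item If $\nu$ is non-trivial, then for every $\varepsilon>0$ and all large $n$ there is a set $X\subseteq K^d$ of $n$ points, none of which lies in more than $\left(\frac{2}{d+2}+\varepsilon\right)\binom{n}{d+1}$ of these hulls.
\end{enumerate}
\end{theorem}
\begin{proof}
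(1) Count the pairs $(a,S)$ with $S\subseteq X$, $|S|=d+1$ and $a\in X\cap\conv(S)$. Separating the cases $a\in S$ and $a\notin S$ and using Lemma \ref{lem: two}, we find at least
\[
(d+1)\binom{n}{d+1}+2\binom{n}{d+2}\geq\frac{2n}{d+2}\binom{n}{d+1}
\]
pairs. Now average over $a$.

(2) Take $h$ and $\mu$ from Lemma \ref{lem: equilibrium} for $\varepsilon/2$. Choose a set $W$ of $n$ binary words of length $h+n$ whose prefixes of length $h$ lie in the support of $\mu$, with each prefix $\omega$ occurring $n\mu(\omega)+O(1)$ times. Fix $0\neq\pi\in\fm$. For $x\in W$ put
\[
t_x:=\sum_{j\,:\,x_j=1}\pi^{(d+2)^{\rho(x_1\ldots x_{j-1})}},\qquad v_x:=(t_x,t_x^2,\ldots,t_x^d),
\]
and let $X:=\{v_x:x\in W\}$. For $x\neq y$, the first term in which $t_x$ and $t_y$ differ determines the valuation of the difference, so
\begin{equation}\label{eq: scales}
\nu(t_x-t_y)=(d+2)^{\rho(x,y)}\nu(\pi).
\end{equation}

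Let $V\subseteq W$ have $d+2$ elements. By Lagrange interpolation, the unique linear relation among the $\hat v_x$, $x\in V$, up to scaling, has coefficients $a_x=\prod_{y\in V\setminus\{x\}}(t_x-t_y)^{-1}$. Suppose that the closest pair of $V$ has value $R$, and that it contains $x'$ but not $x$. By \eqref{eq: scales},
\[
-\nu(a_x)\leq(d+1)(d+2)^{R-1}\nu(\pi)<(d+2)^R\nu(\pi)\leq-\nu(a_{x'}).
\]
Thus $a_{x'}/a_x\notin\cO$, and $v_x\notin\conv(v_{V\setminus\{x\}})$. So $v_x$ can lie in the hull of the other points only if $x$ belongs to the closest pair of $V$.

This pair remains a closest pair when all words of $V$ are truncated to length $h$. Indeed, either its two words become equal, or all common prefixes in $V$ have length less than $h$ and no value of $\rho$ changes.

Now fix $x\in W$ with prefix $\omega$, and choose $d+1$ distinct words of $W$ at random. They avoid $x$ with probability $1-o(1)$, and the joint distribution of their prefixes tends to $\mu^{d+1}$ as $n\to\infty$. Hence the hull of the corresponding points contains $v_x$ with probability at most $f_\mu(\omega)+o(1)$, uniformly in $x$.
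\end{proof}

The real second selection lemma \cite{ABFK92} is deduced from the colorful Tverberg theorem. Over a valued field there is a direct argument, because simplices can be sorted into few chains. The next lemma is related to the description of finitely generated modules in \cite[Corollary 3.14]{CM23}. For $\gamma\in\Gamma\cup\{\infty\}$, let $\mathbb{B}_\gamma:=\{v\in K^d:\nu(v)\geq\gamma\}$.

\begin{lemma}\label{lem: chain}
Every $(d+1)$-element set $S\subseteq K^d$ has a $d$-element subset $R$ such that $\conv(S)=\conv(R)+\mathbb{B}_\gamma$ for some $\gamma\in\Gamma\cup\{\infty\}$.
\end{lemma}
\begin{proof}
After a translation, $S=\{0,v_1,\ldots,v_d\}$ and $\conv(S)=\sum_j\cO v_j$. If the $v_j$ are linearly dependent, use Fact \ref{fac: basis} and $\gamma=\infty$. Otherwise let $A$ be the matrix with columns $v_j$. Let $c$ be an entry of $A^{-1}$ of least valuation, say in row $i$ and column $l$, and put $\gamma:=-\nu(c)$. Then $A^{-1}\mathbb{B}_\gamma\subseteq\cO^d$, so $\mathbb{B}_\gamma\subseteq\conv(S)$. The vector $c^{-1}e_l\in\mathbb{B}_\gamma$ is an $\cO$-linear combination of the $v_j$ in which $v_i$ has coefficient $1$. Hence $v_i\in\sum_{j\neq i}\cO v_j+\mathbb{B}_\gamma$, and $R:=S\setminus\{v_i\}$ works.
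\end{proof}

\begin{theorem}\label{thm: second}
Let $K$ be a valued field, $X\subseteq K^d$ a set of $n\geq d+1$ points, and $\alpha\in(0,1]$. If $\cF$ is a family of at least $\alpha\binom{n}{d+1}$ subsets of $X$ of size $d+1$, then some point of $X$ lies in the convex hulls of at least
\[
\frac{\alpha^2}{2(d+1)}\binom{n}{d+1}
\]
members of $\cF$.
\end{theorem}
\begin{proof}
Assign to each $S\in\cF$ one subset $R$ as in Lemma \ref{lem: chain}, and let $m_R$ be the number of members to which $R$ is assigned. Their hulls form a chain, since the balls $\mathbb{B}_\gamma$ do. If we list these members in increasing order of their hulls, the $j$th hull contains the first $j$ members, and hence at least $d+j$ points of $X$. So the number of pairs $(a,S)$ with $S\in\cF$ and $a\in X\cap\conv(S)$ is at least
\[
\sum_R\left(d\,m_R+\frac{m_R^2}{2}\right)\geq d|\cF|+\frac{|\cF|^2}{2\binom nd}\geq|\cF|\left(d+\frac{\alpha(n-d)}{2(d+1)}\right)\geq\frac{\alpha n|\cF|}{2(d+1)},
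\]
where the first inequality is Cauchy--Schwarz. Now average over $a\in X$.
\end{proof}

\begin{expl}\label{ex: second}
If $\nu$ is non-trivial, the exponent $2$ cannot be lowered in any dimension, even if the common point is allowed to be anywhere in $K^d$.

Let $q\geq d+1$, and choose distinct points $c_1,\ldots,c_q$ on the moment curve, so that any $d+1$ of them are affinely independent. Apply Lemma \ref{lem: perturb}, with $L=K$, to the sequence in which each $c_i$ is repeated $s\geq2$ times. As $\nu$ is non-trivial, we obtain a set $X$ of $n=qs$ distinct points, in $q$ clusters of size $s$, satisfying \eqref{eq: transfer}. Let $\cF$ consist of the $(d+1)$-element subsets meeting exactly $d$ clusters. The \emph{type} of a member is the set $I\subseteq[q]$ of these clusters. Each type has $d\binom s2s^{d-1}$ members, so the density of $\cF$ is
\[
\alpha=(1+o(1))\frac{d(d+1)}{2q}\qquad(q,s\to\infty).
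\]

Consider the types $I$ of the members whose hulls contain a given point of $K^d$. By \eqref{eq: transfer}, the sets $\conv(c_I)$ have a common point $w$. For each such $I$, choose $i\in I$ at which $w$ has a non-zero barycentric coordinate. Then $\aff(c_I)=\aff(c_{I\setminus\{i\}}\cup\{w\})$, and this hyperplane contains no $c_j$ with $j\notin I$. So $I\setminus\{i\}$ determines $I$, and at most $\binom q{d-1}$ of the $\binom qd$ types occur. Hence every point of $K^d$ lies in at most
\[
\frac{d}{q-d+1}|\cF|=(1+o(1))\frac{2\alpha^2}{d+1}\binom n{d+1}
\]
of the hulls. Thus for small $\alpha$, Theorem \ref{thm: second} is optimal up to a factor of $4+o(1)$.
\end{expl}

\section{Nerves of convex sets}\label{sec: nerves}

The following notion is due to Wegner \cite{Weg75}, who proved the real version of Theorem \ref{thm: collapse}.

\begin{defn}
Suppose that a face $\sigma$ of a simplicial complex has at most $d$ elements and lies in a unique maximal face. Removing all faces that contain $\sigma$ is an \emph{elementary $d$-collapse}. A finite complex is \emph{$d$-collapsible} if all of its faces can be removed by a sequence of such steps.
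\end{defn}

\begin{theorem}\label{thm: collapse}
Let $K$ be a valued field, $X\subseteq K^d$ an arbitrary set, and $C_1,\ldots,C_n\subseteq K^d$ convex. Then the complex
\[
\cN:=\Big\{\sigma\subseteq[n]:X\cap\bigcap_{i\in\sigma}C_i\neq\emptyset\Big\}
\]
is $d$-collapsible.
\end{theorem}
\begin{proof}
Keeping one point for each face, we may assume that $X$ is finite. For $x\in X\setminus C_i$, Lemma \ref{lem: sep} applied to $\{x\}$ and $X\cap C_i$ gives an affine function mapping $X\cap C_i$ into $\fm$ and $x$ outside $\fm$. So there are affine functions $\psi_1,\ldots,\psi_s$ and a map $\iota:[s]\to[n]$ such that
\[
X\cap C_i=\{x\in X:\psi_e(x)\in\fm\text{ for all }e\in\iota^{-1}(i)\}.
\]
Let $\lambda_e$ be the linear part of $\psi_e$. For $\sigma\in\cN$, put $E_\sigma:=\iota^{-1}(\sigma)$ and $M_\sigma:=\sum_{e\in E_\sigma}\cO\lambda_e$. By Fact \ref{fac: basis}, the $k$-vector space $M_\sigma/\fm M_\sigma$ has dimension at most $d$. Let $B_\sigma$ be the set of $e\in E_\sigma$ such that the class of $\lambda_e$ in this space is not spanned by the classes of the $\lambda_{e'}$ with $e'\in E_\sigma$, $e'<e$. Then $B_\sigma$ indexes a basis, so $|B_\sigma|\leq d$. By Nakayama's lemma it also indexes a generating set of $M_\sigma$. We will remove the fibers of the map $\sigma\mapsto B_\sigma$ one at a time.

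\emph{Each fiber is an interval.} Fix a value $B$ of this map, and let $M:=\sum_{b\in B}\cO\lambda_b$. The classes of the $\lambda_b$ form a basis of $M/\fm M$. Call $e\in[s]$ \emph{good} if $\lambda_e\in M$ and its class is spanned by the classes of the $\lambda_b$ with $b\in B$, $b\leq e$. For $\sigma\in\cN$, the definition of $B_\sigma$ gives
\begin{equation}\label{eq: fiber}
B_\sigma=B\iff\iota(B)\subseteq\sigma\text{ and every }e\in E_\sigma\text{ is good}.
\end{equation}
Let $T_B$ be the union of the faces in the fiber of $B$. We check that $T_B\in\cN$. Fix $x\in X\cap\bigcap_{i\in\iota(B)}C_i$. Given $\sigma$ in the fiber, pick $x'\in X\cap\bigcap_{i\in\sigma}C_i$. For $b\in B$ we have $\lambda_b(x-x')=\psi_b(x)-\psi_b(x')\in\fm$, so every element of $M$ maps $x-x'$ into $\fm$. Hence $\psi_e(x)=\psi_e(x')+\lambda_e(x-x')\in\fm$ for all $e\in E_\sigma$. Thus $x\in C_i$ for all $i\in T_B$. By \eqref{eq: fiber}, the fiber is now $\{\sigma:\iota(B)\subseteq\sigma\subseteq T_B\}$.

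\emph{Ordering the fibers.} Let $\sigma\subseteq\sigma'$ be faces. Then $M_\sigma\subseteq M_{\sigma'}$. Suppose that the modules are equal. Then $|B_\sigma|=|B_{\sigma'}|$. Also $|B_\sigma\cap[e]|\leq|B_{\sigma'}\cap[e]|$ for all $e$, as these numbers are the dimensions of two nested subspaces. So either $B_{\sigma'}=B_\sigma$, or the sum of the elements of $B_{\sigma'}$ is smaller than that of $B_\sigma$.

List the fibers so that strictly larger modules come earlier, and so that for equal modules smaller sums come earlier. Then every face containing $\iota(B)$ lies in the fiber of $B$ or in an earlier one. Once the earlier fibers are removed, $T_B$ is the only maximal face containing $\iota(B)$. As $|\iota(B)|\leq d$, removing the fiber of $B$ is an elementary $d$-collapse.
\end{proof}

Kalai's optimal fractional Helly theorem uses nothing about real convex sets beyond this property.

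\begin{fact}[\cite{Kal84}, see also \cite{AK85}]\label{fac: kalai}
Let $n\geq d+1$ and $\alpha\in(0,1]$. If a $d$-collapsible complex on $[n]$ has at least $\alpha\binom n{d+1}$ faces of size $d+1$, then it has a face of size at least $\big(1-(1-\alpha)^{1/(d+1)}\big)n$.
\end{fact}

\begin{cor}\label{cor: helly}
Let $K$ be a valued field, $X\subseteq K^d$, $n\geq d+1$ and $\alpha\in(0,1]$. Let $C_1,\ldots,C_n\subseteq K^d$ be convex. If at least $\alpha\binom n{d+1}$ of the $(d+1)$-element subfamilies have a common point in $X$, then some point of $X$ lies in at least $\beta n$ of the sets, where
\[
\beta=1-(1-\alpha)^{\frac1{d+1}}.
\]
If $K$ is infinite and $X=K^d$, no larger $\beta$ works for all $n$.
\end{cor}
\begin{proof}
The bound follows from Theorem \ref{thm: collapse} and Fact \ref{fac: kalai}. For sharpness the usual real example applies. Take $s=\lceil\beta n\rceil$ copies of $K^d$ and $n-s$ hyperplanes in general position. Then $\binom n{d+1}-\binom{n-s}{d+1}\geq\alpha\binom n{d+1}$ subfamilies of size $d+1$ intersect, and no point lies in more than $s+d$ of the sets.
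\end{proof}

We turn to the colorful Tverberg theorem. Although $K^d$ is totally disconnected, Theorem \ref{thm: collapse} lets us use the topological obstruction found by Blagojevi\'c, Matschke and Ziegler.

Let $p$ be prime, $G:=\mathbb{Z}/p$ and $D:=(p-1)(d+1)$. For a finite set $A$, we view a subset $\sigma\subseteq A\times[p]$ as a tuple $(\sigma_1,\ldots,\sigma_p)$ of subsets of $A$, its \emph{parts}. The group $G$ permutes the parts cyclically. Given disjoint sets $A'_0,\ldots,A'_d$ of size $p-1$ and a further element $a_0$, let $Z$ be the complex of all tuples of pairwise disjoint subsets of $A'_0\cup\ldots\cup A'_d\cup\{a_0\}$ in which each part meets each $A'_i$ at most once. In the usual notation for chessboard complexes, $Z=(\Delta_{p,p-1})^{*(d+1)}*[p]$. Let $\mathbb{S}$ be the unit sphere in the sum of $d+1$ copies of $\{u\in\mathbb{R}^p:\sum_ju_j=0\}$, with $G$ permuting the coordinates cyclically. It has dimension $D-1$.

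\begin{fact}[\cite{BMZ15}; in this form \cite{VZ11}]\label{fac: bmz}
There is no continuous $G$-equivariant map $Z\to\mathbb{S}$.
\end{fact}

Given a finite family $(x_a)_{a\in A}$ in $K^d$, define
\[
Y:=\Big\{\sigma\subseteq A\times[p]:\bigcap_{j}\conv(x_{\sigma_j})=\emptyset\Big\}.
\]
This is a counterpart of the zero-avoiding complexes used over $\mathbb{R}$ (see \cite{BB26}).

\begin{lemma}\label{lem: nomap}
There is no continuous $G$-equivariant map $Z\to Y$.
\end{lemma}
\begin{proof}
By Fact \ref{fac: bmz} it suffices to construct an equivariant map $Y\to\mathbb{S}$. The tuples $(\psi_1,\ldots,\psi_p)$ of affine functions on $K^d$ with sum $1$ form an affine space of dimension $D$ over $K$. For each $(a,j)$, the condition $\psi_j(x_a)\in\fm$ defines a convex subset of this space. By Lemma \ref{lem: sep}, $Y$ is the nerve of these sets, so it is $D$-collapsible by Theorem \ref{thm: collapse}. Apart from the last step, which removes a full simplex, an elementary $D$-collapse either preserves the homotopy type or removes one open cell of dimension less than $D$. Hence $H^i(Y;\mathbb{Z})=0$ for $i\geq D$.

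A non-empty $G$-invariant face would have $\sigma_1=\ldots=\sigma_p\neq\emptyset$, which is impossible in $Y$. As $p$ is prime, $G$ acts freely on $Y$. So the chain complex $C_*$ of $Y$ consists of finitely generated free $\mathbb{Z}G$-modules, and so does $C^*:=\Hom_G(C_*,\mathbb{Z}G)\cong\Hom_{\mathbb{Z}}(C_*,\mathbb{Z})$. The finite sequence $C^{D-1}\to C^D\to\cdots\to0$ is exact from $C^D$ on. Its terms are projective, so it splits, starting from the right, and remains exact after tensoring with any $\mathbb{Z}G$-module $\Lambda$. Since $C^*\otimes_{\mathbb{Z}G}\Lambda=\Hom_G(C_*,\Lambda)$, we get $H^i_G(Y;\Lambda)=0$ for all $i\geq D$.

The sphere $\mathbb{S}$ is $(D-2)$-connected and $D\geq2$. So the obstructions to an equivariant map $Y\to\mathbb{S}$ lie in the groups $H^{i+1}_G(Y;\pi_i(\mathbb{S}))$ with $i\geq D-1$ \cite[Section II.3]{tD87}, all of which vanish.
\end{proof}

The two cases in the next proof adapt the real arguments of \cite{BMZ15} and of Sober\'on \cite{Sob26}, respectively.

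\begin{theorem}\label{thm: colorful}
Let $K$ be a valued field, $d\geq1$ and $t\geq r\geq2$, where $t$ or $t+1$ is prime. Let $A_0,\ldots,A_d\subseteq K^d$ be disjoint sets of size $t$. Then there are $r$ pairwise disjoint sets, each consisting of one point from every $A_i$, whose convex hulls have a common point.

In particular, $t=r$ suffices if $r$ or $r+1$ is prime. For every $r$, some $t\leq2r-2$ with $t=(1+o(1))r$ suffices.
\end{theorem}
\begin{proof}
The last sentence follows from the first assertion by Bertrand's postulate and the prime number theorem. For the first assertion we may assume $r=t$. Call a set \emph{rainbow} if it meets each $A_i$ at most once. Any $t$ disjoint rainbow subsets of $\bigcup_iA_i$ extend to $t$ disjoint transversals, so it suffices to find $t$ disjoint rainbow sets with intersecting hulls.

\emph{Case 1: $p=t+1$ is prime.} Take $A'_i:=A_i$, and let the new index $a_0$ label any point of $K^d$. By Lemma \ref{lem: nomap}, $Z$ is not a subcomplex of $Y$. So the $p$ parts of some face of $Z$ have intersecting hulls. At least $t$ of these parts avoid $a_0$, and they are as required.

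\emph{Case 2: $p=t$ is prime.} By Lemma \ref{lem: perturb} we may assume that the coordinates of the points are algebraically independent over the prime field. Choose $a_i\in A_i$ and put $A'_i:=A_i\setminus\{a_i\}$ for $0\leq i\leq d$. Form $Z$ from the $A'_i$ and $a_0$, and form $Y$ from $\bigcup_iA_i$. Suppose that the conclusion fails, so that every $p$-tuple of disjoint rainbow sets belongs to $Y$. We will construct an equivariant map $Z\to Y$, contradicting Lemma \ref{lem: nomap}.

First we claim that disjoint rainbow sets $R_1,\ldots,R_{p-1}$ containing in total at most $p-2$ points of each $A_i$ have no common point of their hulls. For $p=2$ the set $R_1$ is empty, so let $p>2$. Enlarging the sets, we may assume that each $A_i$ is missed by exactly one of them. A common point gives a non-zero solution of
\[
\sum_{x\in R_1}c_x\hat x=\ldots=\sum_{x\in R_{p-1}}c_x\hat x,
\]
a square linear system of size $(p-2)(d+1)$. Specialize all points of $A_i$ to $e_i$, where $e_0:=0$. The common value of the sums then has coefficient $0$ at each $\hat e_i$, because some $R_j$ misses $A_i$. As the sets are rainbow, all $c_x$ vanish. So the determinant of the system is a non-zero polynomial over the prime field in the coordinates of the points. By algebraic independence it does not vanish at our points, and the claim follows.

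For a non-empty face $\sigma$ of $Z$, let $\sigma^+$ be obtained by adding $a_1,\ldots,a_d$ to the part containing $a_0$, if there is one. Call $\sigma$ \emph{full} if this part exists and meets all of $A'_0,\ldots,A'_d$. If $\sigma$ is full, let $\Phi(\sigma)$ be the complex of all subsets of $\sigma^+$. Otherwise, let $\Phi(\sigma)$ consist of the subsets of $\sigma^+$ all of whose parts are rainbow. The assignment $\Phi$ is equivariant and preserves inclusion.

We have $\Phi(\sigma)\subseteq Y$. For full $\sigma$ this is the claim, applied to the $p-1$ parts avoiding $a_0$. For the other faces it is our assumption. Moreover, $\Phi(\sigma)$ is contractible. It is a simplex if $\sigma$ is full or avoids $a_0$. In the remaining case $a_0\in\sigma_j$ and $\sigma_j\cap A'_i=\emptyset$ for some $i$ and $j$, and then $\Phi(\sigma)$ is a cone with apex $(a_i,j)$.

Now define the map by induction on the dimension, sending each face $\sigma$ into $\Phi(\sigma)$. On one face in each orbit, extend the map from the boundary using contractibility. As $G$ acts freely on the non-empty faces of $Z$, this extends equivariantly to the whole orbit.
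\end{proof}

\section{Final remarks and questions}\label{sec: final}

\subsection{Remaining quantitative questions}
Theorem \ref{thm: colorful} leaves open the valued field version of the B\'ar\'any--Larman conjecture \cite{BL92}. The first value not covered is $r=8$, as over $\mathbb{R}$ in dimension at least $3$ \cite{Sob26}.

\begin{problem}
Does Theorem \ref{thm: colorful} hold with $t=r$ for every $r$?
\end{problem}

Theorem \ref{thm: first}(2) concerns points of $X$, in accordance with \cite[Theorem 4.16]{CM23}. It does not bound the number of hulls through an arbitrary point of $K^d$.

\begin{problem}
Can the constant $\frac2{d+2}$ be increased if the common point may be chosen outside $X$? What is the best constant in Theorem \ref{thm: second} as $\alpha\to0$?
\end{problem}

\subsection{Comparison with other convexities}
Our selection theorems are stronger than their real analogs can be. Over $\mathbb{R}$ the constant in the first selection lemma is at most $(d+1)!/(d+1)^{d+1}$ \cite{BMN10}, and the second selection lemma with exponent $2$ fails already in the plane \cite{BMN11}. Both of these results use points with rapidly separating scales, as does \eqref{eq: scales}.

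Gaubert and Meunier \cite{GM10} proved the analog of Sierksma's conjecture for max-plus convexity, which is a different notion from the one considered here. The proof of Theorem \ref{thm: count} does not settle the real conjecture, since it controls the size of the coefficients $a_i$ and gives no information on their signs. The product of factorials in that proof was suggested by the minimum weights of Specht modules regarded as codes \cite{LZ95}.

\begin{thebibliography}{ABFK92}

\bibitem[ABFK92]{ABFK92}
N.~Alon, I.~B\'ar\'any, Z.~F\"uredi, and D.~J. Kleitman.
Point selections and weak $\varepsilon$-nets for convex hulls.
{\em Combin. Probab. Comput.}, 1:189--200, 1992.

\bibitem[AK85]{AK85}
N.~Alon and G.~Kalai.
A simple proof of the upper bound theorem.
{\em European J. Combin.}, 6:211--214, 1985.

\bibitem[B\'ar82]{Bar82}
I.~B\'ar\'any.
A generalization of Carath\'eodory's theorem.
{\em Discrete Math.}, 40:141--152, 1982.

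\bibitem[BB26]{BB26}
M.~Blagojevi\'c and P.~V.~M. Blagojevi\'c.
The number of Tverberg partitions beyond prime powers.
arXiv:2610.32086, 2026.

\bibitem[BL92]{BL92}
I.~B\'ar\'any and D.~G. Larman.
A colored version of Tverberg's theorem.
{\em J. London Math. Soc. (2)}, 45:314--320, 1992.

\bibitem[BMN10]{BMN10}
B.~Bukh, J.~Matou\v{s}ek, and G.~Nivasch.
Stabbing simplices by points and flats.
{\em Discrete Comput. Geom.}, 43:321--338, 2010.

\bibitem[BMN11]{BMN11}
B.~Bukh, J.~Matou\v{s}ek, and G.~Nivasch.
Lower bounds for weak epsilon-nets and stair-convexity.
{\em Israel J. Math.}, 182:199--228, 2011.

\bibitem[BMZ15]{BMZ15}
P.~V.~M. Blagojevi\'c, B.~Matschke, and G.~M. Ziegler.
Optimal bounds for the colored Tverberg problem.
{\em J. Eur. Math. Soc.}, 17:739--754, 2015.

\bibitem[CHJL26]{CHJL26}
M.~Cho, A.~F. Holmsen, A.~Jung, and H.~Liu.
Strong invariants and Tverberg numbers in convexity spaces.
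arXiv:2607.29403, 2026.

\bibitem[CM23]{CM23}
A.~Chernikov and A.~Mennen.
Combinatorial properties of nonarchimedean convex sets.
{\em Pacific J. Math.}, 323:1--30, 2023. arXiv:2109.04591.

\bibitem[GH00]{GH00}
O.~Geil and T.~H{\o}holdt.
Footprints or generalized Bezout's theorem.
{\em IEEE Trans. Inform. Theory}, 46:635--641, 2000.

\bibitem[GM10]{GM10}
S.~Gaubert and F.~Meunier.
Carath\'eodory, Helly and the others in the max-plus world.
{\em Discrete Comput. Geom.}, 43:648--662, 2010.

\bibitem[Hel07]{Hel07}
S.~Hell.
On the number of Tverberg partitions in the prime power case.
{\em European J. Combin.}, 28:347--355, 2007.

\bibitem[Kal84]{Kal84}
G.~Kalai.
Intersection patterns of convex sets.
{\em Israel J. Math.}, 48:161--174, 1984.

\bibitem[LZ95]{LZ95}
R.~A. Liebler and K.-H. Zimmermann.
Combinatorial $S_n$-modules as codes.
{\em J. Algebraic Combin.}, 4:47--68, 1995.

\bibitem[Mon46]{Mon46}
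A.~F. Monna.
Sur les espaces lin\'eaires norm\'es. I--IV.
{\em Nederl. Akad. Wetensch., Proc.}, 49, 1946.

\bibitem[Nas51]{Nas51}
J.~Nash.
Non-cooperative games.
{\em Ann. of Math. (2)}, 54:286--295, 1951.

\bibitem[Pat17]{Pat17}
P.~Pat\'ak.
Tverberg type theorems for matroids.
arXiv:1702.08170, 2017.

\bibitem[Sar92]{Sar92}
K.~S. Sarkaria.
Tverberg's theorem via number fields.
{\em Israel J. Math.}, 79:317--320, 1992.

\bibitem[Sob26]{Sob26}
P.~Sober\'on.
The topological B\'ar\'any--Larman conjecture for prime numbers.
arXiv:2609.37876, 2026.

\bibitem[tD87]{tD87}
T.~tom Dieck.
{\em Transformation groups}.
Walter de Gruyter, 1987.

\bibitem[V\v{Z}11]{VZ11}
S.~T. Vre\'cica and R.~T. \v{Z}ivaljevi\'c.
Chessboard complexes indomitable.
{\em J. Combin. Theory Ser. A}, 118:2157--2166, 2011.

\bibitem[V\v{Z}93]{VZ93}
A.~Vu\v{c}i\'c and R.~T. \v{Z}ivaljevi\'c.
Note on a conjecture of Sierksma.
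{\em Discrete Comput. Geom.}, 9:339--349, 1993.

\bibitem[Weg75]{Weg75}
G.~Wegner.
$d$-collapsing and nerves of families of convex sets.
{\em Arch. Math.}, 26:317--321, 1975.

\end{thebibliography}
\end{document}
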